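# A one-page proof of the 2.48 theorem for set addition modulo a prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, Serra and Spiegel proved that a set $A\subset\mathbb Z_p$ with $|A+A|\le 2.48|A|-7$ and $|A|<p/10^{10}$ lies in an arithmetic progression with at most $|A+A|-|A|+1$ terms. We give a short proof under the weaker hypotheses $|A+A|\le 2.5|A|-2$ and $|A|\le p/841$. It uses only the Cauchy–Davenport inequality and the orthogonality of characters. The main point is that one application of the triangle inequality places all of $A$ in a half-circle.

## 1. Introduction

Let $p$ be a prime, and write $\mathbb Z_p=\mathbb Z/p\mathbb Z$ and $2A=A+A$. Freiman's $3k-4$ theorem [3] says that a finite set $A$ of integers with $|2A|\le 3|A|-4$ lies in an arithmetic progression with at most $|2A|-|A|+1$ terms. The same conclusion is known for $A\subset\mathbb Z_p$ under each of the following hypotheses, where $n=|A|$ and $m=|2A|$.

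| Source | Sumset | Size |
|---|---|---|
| Freiman [2] | $m\le 2.4n-3$ | $n<p/35$ |
| Rødseth [11] | $m\le 2.4n-3$ | $n<p/10.7$ |
| Green and Ruzsa [5] | $m\le 3n-4$ | $n<p/10^{215}$ |
| Candela, Serra and Spiegel [1] | $m\le 2.48n-7$ | $n<p/10^{10}$ |
| Lev and Shkredov [9] | $m<2.59n-3$ | $100<n<0.0045p$ |
| Lev and Serra [8] | $m<2.7652n-3$ | $10\le n<1.25\cdot10^{-6}p$ |

See [6] for results on denser sets. We prove the following statement, which contains the main theorem of [1].

**Theorem.** *Let $p$ be a prime and let $A\subset\mathbb Z_p$ satisfy*
$$|2A|\le \tfrac52|A|-2\qquad\text{and}\qquad |A|\le p/841 .$$
*Then $A$ is contained in an arithmetic progression with at most $|2A|-|A|+1$ terms.*

**What is new.** The contribution is the proof, since larger doubling constants are reached in [8, 9]. The proofs in [1, 8, 9] all follow Freiman's plan. They move a large part of $A$ to the integers, apply a structure theorem to that part, and then locate the remaining elements. We replace this plan by the following criterion, in the notation of Section 2:

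> If $|\widehat A(t)|^2+|\widehat{2A}(t)|^2>(|2A|-|A|)^2$, then all the points $e^{2\pi i ta/p}$, $a\in A$, lie in one open half-circle.

One application of Parseval's identity produces such a $t\ne0$. The proof is self-contained apart from the standard facts listed in Section 2. In particular, it assumes neither the $3k-4$ theorem nor Kneser's theorem. Section 4 compares it with earlier proofs and credits the ideas it borrows.

## 2. Standard facts

The Cauchy–Davenport inequality states that
$$|X+Y|\ge\min(p,\ |X|+|Y|-1)$$
for all nonempty $X,Y\subset\mathbb Z_p$.

Put $e(y)=e^{2\pi i y/p}$. For a function $f$ on $\mathbb Z_p$ let $\widehat f(t)=\sum_x f(x)e(tx)$, and for a set $X\subset\mathbb Z_p$ let $\widehat X(t)=\sum_{x\in X}e(tx)$. Orthogonality of characters gives
$$\sum_x |f(x)|^2=\frac1p\sum_t|\widehat f(t)|^2,\qquad f(0)=\frac1p\sum_t\widehat f(t). \tag{1}$$

For a finite subset $X$ of an abelian group, let $r_X(x)=|X\cap(X+x)|$. This is the number of ways to write $x$ as a difference of two elements of $X$. Hence $\sum_x r_X(x)=|X|^2$, and in $\mathbb Z_p$ we have $\widehat{r_X}=|\widehat X|^2$.

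## 3. Proof of the theorem

Write $S=2A$, $n=|A|$, $m=|S|$ and $d=m-n$. The hypotheses imply
$$n\ge2,\qquad m<\tfrac52n,\qquad 0\le d<\tfrac32(n-1),\qquad p\ge 29^2n. \tag{2}$$

### Step 1. There is $t\neq0$ with $|\widehat A(t)|^2+|\widehat S(t)|^2>d^2$.

Let $f=r_A+r_S$, so that $\widehat f=|\widehat A|^2+|\widehat S|^2\ge0$. For every $x$ we have
$$A+\bigl(A\cap(A+x)\bigr)\subset S\cap(S+x).$$
If $r_A(x)>0$, then Cauchy–Davenport gives $r_S(x)\ge n-1+r_A(x)$, because $2n<p$. Using $(u+v)^2\ge4uv$, we get
$$f(x)^2\ge\bigl(n-1+2r_A(x)\bigr)^2\ge 8(n-1)\,r_A(x).$$
Summing over these $x$ gives
$$\sum_x f(x)^2\ge 8n^2(n-1). \tag{3}$$

Suppose that $\widehat f(t)\le d^2$ for all $t\ne0$. Then by (1),
$$\sum_x f(x)^2\le\frac{\widehat f(0)^2}{p}+\frac{d^2}{p}\sum_t\widehat f(t)=\frac{(n^2+m^2)^2}{p}+d^2(n+m).$$
By (2), the two terms on the right satisfy
$$\frac{(n^2+m^2)^2}{p}<\frac{(29n^2/4)^2}{29^2n}=\frac{n^3}{16}\le\frac18\,n^2(n-1)$$
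and
$$d^2(n+m)<\frac94(n-1)^2\cdot\frac72n<\frac{63}{8}\,n^2(n-1).$$
Their sum is less than $8n^2(n-1)$, contradicting (3).

### Step 2. The whole of $A$ lifts to the integers.

Fix $t$ as in Step 1, and put $w=\widehat A(t)\,\overline{\widehat S(t)}$. Let $a\in A$. Since $A+a\subset S$, the difference
$$\widehat S(t)-e(ta)\widehat A(t)=\sum_{x\in S\setminus(A+a)}e(tx)$$
is a sum of $d$ numbers of modulus one. Therefore
$$d^2\ge\bigl|\widehat S(t)-e(ta)\widehat A(t)\bigr|^2=|\widehat S(t)|^2+|\widehat A(t)|^2-2\operatorname{Re}\bigl(w\,e(ta)\bigr).$$
By the choice of $t$, it follows that $\operatorname{Re}(w\,e(ta))>0$ for every $a\in A$.

So all the points $e(ta)$ lie in one open half-circle. In other words, the residues $ta$, $a\in A$, are represented by a set $A'$ of $n$ integers in an open interval of length $p/2$. The set $2A'$ lies in an open interval of length $p$, so its elements are distinct modulo $p$. They represent the residues $ts$, $s\in S$, and hence $|2A'|=m$.

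*Under the hypotheses of [1] we have $m\le3n-4$, so a reader who grants the $3k-4$ theorem can apply it to $A'$ and stop here. Step 3 proves the case we need directly.*

### Step 3. The set $A'$ lies in a progression with at most $d+1$ terms.

Write $A'=\{u+vc:c\in C\}$, where $u,v\in\mathbb Z$, $v\geq 1$, and $C$ is a set of integers with $\min C=0$ and $\gcd C=1$. Then $|C|=n$ and $|2C|=m$. Put $\ell=\max C$. We show that $\ell\le d$.

Let $B$ be the image of $C$ in $\mathbb Z/\ell\mathbb Z$. Then $|B|=n-1$, $0\in B$, and $B$ generates the group. Each class in $2B$ has a least representative in $2C$. None of the $n$ numbers $c+\ell\in 2C$, with $c\in C$, is such a representative, because $c=c+0\in2C$ is smaller. Hence
$$|2B|\le m-n=d<\tfrac32|B|. \tag{4}$$

For $b,b'\in B$, the sets $B+b$ and $B+b'$ both lie in $2B$, so by (4) they share more than $|B|/2$ elements. That is,
$$r_B(x)>|B|/2\qquad\text{for all }x\in B-B. \tag{5}$$
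If $x,y\in B-B$, then $B+x$ and $B+y$ each contain more than half of $B$. They therefore meet, and so $x-y\in B-B$. Thus $B-B$ is a subgroup. It contains $B$, so it is all of $\mathbb Z/\ell\mathbb Z$.

Summing (5) over the group gives $|B|^2>\ell|B|/2$, that is, $|B|>\ell/2$. So $B$ meets $z-B$ for every $z$, which means that $2B=\mathbb Z/\ell\mathbb Z$. Now (4) gives $\ell\le d$.

Reducing modulo $p$, we conclude that
$$A\subset\{t^{-1}u+j\,t^{-1}v:\ 0\le j\le d\},$$
an arithmetic progression with at most $d+1=|2A|-|A|+1$ terms. $\qquad\blacksquare$

## 4. Comparison with earlier proofs, and credits

The proof in [1] relies on the Deshouillers–Freiman structure theorem for general cyclic groups, on Freiman's results on additive dimension and on two-dimensional sets, and on the $3k-4$ theorem. It ends with a case analysis. The proof in [8] has the same structure, with a theorem of Lev in place of that of Deshouillers and Freiman. None of these results is used here.

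The simplest earlier argument we know that reaches the constant $2.48$ at this density is that of Lev and Shkredov [9], stated for $|A|>100$. Both their proof and ours use Cauchy–Davenport and Parseval. The remaining steps compare as follows.

| Lev and Shkredov | This paper |
|---|---|
| A lower bound for the additive energy, then a monotonicity argument and a numerical check | The inequality $(u+v)^2\ge4uv$, then $\frac18+\frac{63}8=8$ |
| Freiman's lemma on points on a circle, to put most of $A$ in a half-circle | The triangle inequality, which puts all of $A$ in a half-circle |
| The $3k-4$ theorem applied to that part of $A$ | Not needed |
| A sumset argument to locate the remaining elements | Not needed |
| The $3k-4$ theorem applied to all of $A$ | Proved directly in Step 3 |

Several ingredients are borrowed.

- The inclusion at the start of Step 1 is due to Katz and Koester [7]. Combining it with Cauchy–Davenport in this problem is the idea of Lev and Shkredov [9].
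- Green and Ruzsa [5] also treat all of $A$ at once. They use a nearly maximal Fourier coefficient of $A-A$, obtained from Plünnecke-type and covering estimates at very low density.
- The reduction modulo $\ell$ in Step 3 is that of Lev and Smeliansky [10]. The argument that $B-B$ is a subgroup is the classical one for Freiman's theorem on doubling less than $3/2$ [4].

To our knowledge, the half-circle criterion of Step 2 and the second-moment estimate for $r_A+r_S$ that verifies it are new.
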